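\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{osse}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\boldsymbol\varepsilon}
\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\At}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\BBB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Attractors of the surface Navier--Stokes equation]{Optimal dimension
bounds and a global exponential attractor for the tangential surface
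Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the tangential Navier--Stokes equation on a closed surface, with
variable viscosity and a velocity-dependent force. Under a sign condition on
the force, Poiatti and Stefanelli described its long-time behavior by a union
of finite-dimensional attractors $\At_r$, where $r$ bounds the Killing
component of the velocity. We determine how large their dimension can be. It is
at most of order $r$ for bounded measurable viscosities, and of order $r^{2/3}$
for Lipschitz ones. If the dissipativity assumption on the force is uniform in
the Killing component, the bound is independent of $r$ and the sign condition
can be removed: a single closed finite-dimensional set attracts all
trajectories exponentially, including the unbounded ones. All these dimension
bounds are optimal on the sphere.
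\end{abstract}

\maketitle

\section{Introduction}

We study the long-time dynamics of the \emph{incompressible tangential surface
Navier--Stokes equation} \cite{JOR}
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u-2\dv(\nu\,\E(u))+\nabla p=f(u),\qquad
\dv u=0,\qquad u(0)=u_0 .
\end{equation}
It is posed on a smooth, compact, connected surface $\Gamma\subset\R^3$ without
boundary, and all derivatives are covariant. The unknowns are the tangential
velocity $u$ and the pressure $p$, and $\E(u)=(\nabla u+\nabla^Tu)/2$ is the
rate of strain. The viscosity $\nu$ depends on the position, and the force $f$
is a Lipschitz function of the velocity field.

Viscosity does not act on the space $\KK$ of \emph{Killing fields}, the kernel
of $\E$. One therefore splits $u=u_K+u_{NK}$, with $u_K\in\KK$ and
$u_{NK}\perp\KK$. For $f=0$ and constant $\nu$, solutions converge to Killing
fields \cite{PSW,SW}.

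The forced problem with Lipschitz viscosity was studied by Poiatti and
Stefanelli. Their main result \cite[Theorem 3.23]{PS} assumes a dissipativity
condition on the non-Killing part of $f$ and the sign condition
$(f(u),u_K)\le0$. It provides a global attractor $\At_r$ in each cylinder
$\{\|u_K\|\le r\}$, and shows that $\JJ=\bigcup_r\At_r$ is a
\emph{$\sigma$-attractor}, a notion that goes back to \cite{BFL}. Each $\At_r$
lies in an exponential attractor, whose dimension and rate depend on $r$ in an
unspecified way \cite[Theorem 3.25]{PS}. Under the opposite sign condition, and
with dissipativity uniform in $u_K$, they obtain an \emph{unbounded attractor}
in the sense of \cite{BCGK,CG}. This set comes with no dimension bound, and is
shown to attract only the part of the dynamics that remains bounded
\cite[Theorem 3.33]{PS}.

Our aim is to find the dependence on $r$ and to remove the sign conditions.
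Three parameters enter: the Lipschitz constant $L$ of $f$, a Grashof number
$G$, and a coefficient $\kappa$ that measures how strongly $u_K$ can drive
$u_{NK}$ through the force.

In Theorem \ref{thm:sigma} we extend the $\sigma$-attractor theorem to bounded
measurable viscosities and prove
\begin{equation}\label{intro}
\dim_F\At_r\le C_\Gamma(1+G+L+\kappa r),
\end{equation}
where $C_\Gamma$ depends on the surface only. The same bound holds for an
exponential attractor. For Lipschitz viscosities we also show that
$\dim_F\At_r=O(r^{2/3})$.

In Theorem \ref{thm:global} we take $\kappa=0$ and assume nothing about the
Killing part of $f$ beyond Lipschitz continuity. We construct a single closed,
positively invariant set of dimension at most $C_\Gamma(1+G+L)$ that attracts
every trajectory exponentially, with constants independent of the Killing
component.

Theorem \ref{thm:sharp} shows that these bounds are optimal on the sphere. In
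particular, $r^{2/3}$ is the exact maximal growth under the hypotheses of
\cite[Theorem 3.23]{PS}, and $\JJ$ can have infinite Hausdorff dimension.

For constant viscosity and a force independent of $u$, dimension estimates are
classical. Volume contraction and the Lieb--Thirring inequality give a bound
linear in the Grashof number \cite{Temam}. Without boundary, the enstrophy
balance gives the exponent $2/3$ up to a logarithm, in terms of the $L^2$-norm
of the force \cite{CFT}. Ilyin \cite{Ilyin} extended this to closed surfaces
with the Hodge Laplacian, where the undamped modes are the harmonic fields.
Lower bounds are due to Liu \cite{Liu} on the torus and to Kostianko, Ilyin,
Stone, and Zelik \cite{KISZ} in plane domains.

Volume contraction needs a differentiable semigroup, which is not available
here. Kasyanov \cite{Kas} recently showed how to bound dimensions using only an
energy inequality for differences of solutions. We also start from such an
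inequality, because $u_K$ drops out of it. To recover the accuracy of the
Lieb--Thirring inequality, we count trajectories through the entropy of a
Gaussian mixture centered on them. This is a quantitative form of the
monotonicity of entropy under contractions, due to Aishwarya and Li \cite{AL}.
For the lower bounds we place many unstable structures side by side, as in
\cite{KISZ}. Ours are thin zonal shear layers.

Section \ref{sec:not} fixes the notation and Section \ref{sec:main} contains
the statements. Well-posedness is proved in Section \ref{sec:wp}, the upper
bounds in Section \ref{sec:upper}, and their optimality in Section
\ref{sec:lower}. The counting lemma is in Appendix \ref{sec:app}.

\section{Notation and functional setting}\label{sec:not}

Let $H$ and $V$ be the spaces of divergence-free tangential fields of class
$L^2$ and $H^1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product
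and norm. Constants denoted by $C_\Gamma$ depend only on $\Gamma$.

Let $\Delta_H\ge0$ be the Hodge Laplacian and $A=I+\Delta_H$, with domain
$D(A)=H^2\cap V$. We use the norm
$\|v\|_V^2=\|A^{1/2}v\|^2=\|v\|^2+\|\curl v\|^2$. Let $(e_j)$ be an orthonormal
basis of $H$ with $Ae_j=\mu_je_j$, and let $\Pi_\mu$ be the projector on the
modes with $\mu_j\le\mu$. Agmon's inequality gives
$\|\Pi_\mu v\|_{L^\infty}^2\le C_\Gamma\mu\|v\|^2$. By duality,
\begin{equation}\label{weyl}
\sum_{\mu_j\le\mu}|e_j(x)|^2\le C_\Gamma\,\mu\qquad\forall x\in\Gamma,\ \mu>0 .
\end{equation}
We also use Ladyzhenskaya's inequality
$\|v\|_{L^4}^2\le C_\Gamma\|v\|\|v\|_V$.

Rescaling velocity and time by the lower bound of the viscosity, we always
assume
\[
\nu\in L^\infty(\Gamma),\qquad \nu\ge1 .
\]
Set $a(u,v)=2\int_\Gamma\nu\,\E(u):\E(v)$ and
$b(u,v,w)=\int_\Gamma(u\cdot\nabla)v\cdot w$. Let $A_\nu:V\to V'$ and
$B:V\times V\to V'$ be the associated operators. On $V$ one has
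\begin{equation}\label{b}
b(u,v,w)=-b(u,w,v),\qquad b(w,v,w)=\int_\Gamma\E(v):w\otimes w .
\end{equation}
If $K_\Gamma$ is the Gaussian curvature, every $v\in D(A)$ satisfies
\begin{equation}\label{ident}
-2\dv\E(v)=\Delta_Hv-2K_\Gamma v,\qquad
\curl\big((v\cdot\nabla)v\big)=v\cdot\nabla\curl v .
\end{equation}
The first identity gives
\begin{equation}\label{gard}
a(v,v)\ge2\|\E(v)\|^2\ge\|v\|_V^2-C_\Gamma\|v\|^2\qquad\forall v\in V.
\end{equation}
For Lipschitz $\nu$ it also gives
$-2\dv(\nu\E(v))=\nu Av-\nu(1+2K_\Gamma)v-2\E(v)\nabla\nu$, whence
\begin{equation}\label{gard2}
(A_\nu v,Av)\ge\tfrac34\|Av\|^2-C_\Gamma\|\nu\|_{W^{1,\infty}}^2\|v\|_V^2
\qquad\forall v\in D(A).
\end{equation}

The space $\KK$ has dimension at most $3$. With $P_\KK$ the orthogonal
projector on it, we set $v_K=P_\KK v$ and $v_{NK}=v-v_K$. Korn's inequality
\cite[Theorem A.3]{SW} reads
\begin{equation}\label{korn}
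\|v_{NK}\|\le\|v_{NK}\|_{H^1}\le C_P\|\E(v)\|\qquad\forall v\in V .
\end{equation}

Balls are closed, $\dist$ is the Hausdorff semidistance in $H$, and $\dim_F$
and $\dim_H$ are the fractal and the Hausdorff dimension. A set is
\emph{boundedly compact} if its intersection with every ball is compact.

\section{Main results}\label{sec:main}

\subsection{Assumptions and well-posedness}\label{ss:wp}
The force is a map $f:H\to H$, possibly nonlocal as in the examples of
\cite[Remark 3.13]{PS}. We assume
\begin{equation}\label{lip}
\|f(u)-f(v)\|\le L\|u-v\|\qquad\forall u,v\in H .
\end{equation}

\begin{prop}[Well-posedness and regularization]\label{prop:wp}
Assume \eqref{lip}. For each $u_0\in H$ the equation
$\partial_tu+A_\nu u+B(u,u)=f(u)$ has a unique solution $u(t)=S(t)u_0$ that
belongs to $C([0,T];H)\cap L^2(0,T;V)\cap H^1(0,T;V')$ for all $T>0$. The map
$(t,u_0)\mapsto S(t)u_0$ is continuous. For all $R,T>0$ there is $C$ such that
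\begin{equation}\label{reg}
\|u(t+h)-u(t)\|\le Ch/t,\qquad \|u(t)\|_V^2\le C/t
\end{equation}
whenever $\|u_0\|\le R$, $0<t\le T$, and $0<h\le1$.
\end{prop}

Our dissipativity assumption is that, for some $\theta\in(0,1]$ and
$G,\kappa\ge0$,
\begin{equation}\label{diss}
(f(u),u_{NK})\le(2-\theta)\|\E(u)\|^2+\theta\big(G^2+\kappa^2\|u_K\|^2\big)
\qquad\forall u\in V .
\end{equation}

\begin{osse}[Comparison of the assumptions]
In \cite[Proposition 3.10 and Theorem 3.23]{PS} it is assumed that
\begin{equation}\label{PSdiss}
(f(u),u_{NK})\le C_5\|u_{NK}\|^2+C_6\|u_{NK}\|+C_6\|u_K\|^2,\qquad C_5C_P^2<1 .
\end{equation}
This implies \eqref{diss} with $\theta=1/2$, $G=C_PC_6$, and $\kappa^2=2C_6$.
In \cite[Theorem 3.33]{PS} the last term of \eqref{PSdiss} is absent, so that
$\kappa=0$. A force independent of $u$ satisfies \eqref{diss} with $\theta=1$,
$\kappa=0$, and $G=C_\Gamma\|f_{NK}\|_{V'}$.
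\end{osse}

For $0\le r\le\infty$ let $\BBB_r=\{u\in H:\|u_K\|\le r\}$, so that
$\BBB_\infty=H$. We define
\begin{align*}
\At_r&=\{u(0):\ u:\R\to\BBB_r\text{ is a complete trajectory and $u_{NK}$ is bounded}\},\\
\JJ&=\{u(0):\ u:\R\to H\text{ is a complete trajectory, bounded on }(-\infty,0]\}.
\end{align*}

\subsection{Attractors for bounded trajectories}\label{ss:bdd}

\begin{teor}[Quantitative $\sigma$-attractor]\label{thm:sigma}
Assume \eqref{lip}, \eqref{diss}, and
\begin{equation}\label{sign}
(f(u),u_K)\le0\qquad\forall u\in H .
\end{equation}
For $0\le r<\infty$ set $N=1+G+L+\kappa r$. Then the following hold.
\begin{enumerate}
\item $\At_r$ is the global attractor of $(S(t),\BBB_r)$. It is connected and
bounded in $V$. The set $\JJ$ equals $\bigcup_{n\in\mathbb N}\At_n$, is
invariant, and has empty interior. It attracts all bounded sets and lies in
every closed set that does so.
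\item There is a compact, positively invariant set $\MM_r$, with
$\At_r\subset\MM_r\subset\BBB_r$, such that
\[
\dim_F\MM_r\le C_\Gamma N,\qquad
\dist(S(t)u_0,\MM_r)\le Q_r(\|u_{0,NK}\|)\,e^{-Nt}
\]
for all $u_0\in\BBB_r$ and $t\ge0$, where $Q_r$ is an increasing function.
\item If $\nu\in W^{1,\infty}(\Gamma)$, then $\dim_F\At_r\le C(1+r)^{2/3}$,
with $C$ independent of $r$.
\end{enumerate}
\end{teor}

\subsection{Attractors without sign conditions}\label{ss:unb}
If $\kappa=0$, the bound in (2) does not depend on $r$. In this case one can
work on the whole phase space and drop \eqref{sign}.

\begin{teor}[Global exponential attractor]\label{thm:global}
Assume \eqref{lip} and \eqref{diss} with $\kappa=0$, and set $N=1+G+L$. There
is a closed, boundedly compact, positively invariant set $\MM\subset H$, on
which $\|u_{NK}\|\le C_PN$, with the following properties.
\begin{enumerate}
\item Every bounded subset of $\MM$ has fractal dimension at most
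$C_\Gamma N$. In particular, $\dim_H\MM\le C_\Gamma N$.
\item There is an increasing function $Q$ such that
\[
\dist(S(t)u_0,\MM)\le Q(\|u_{0,NK}\|)\,e^{-Nt}\qquad\forall u_0\in H,\ t\ge0 .
\]
\item $\JJ\subset\At_\infty\subset\MM$. The set $\At_\infty$ is closed and
invariant, and $P_\KK\At_\infty=\KK$. For every bounded $X\subset H$ and every
$R<\infty$, one has $\dist(S(t)X\cap\BBB_R,\At_\infty)\to0$ as $t\to\infty$,
with the convention $\dist(\emptyset,\cdot)=0$.
\item If $(f(u),u_K)\ge0$ whenever $\|u_K\|\ge R_0$, for some $R_0$, then
$\JJ=\At_\infty$.
\end{enumerate}
\end{teor}

\begin{osse}[Scope]
By (4), the unbounded attractor of \cite[Theorem 3.33]{PS} is finite
dimensional. The theorem also covers constant forces with $f_K\ne0$, for which
$\JJ$ is empty \cite[Lemma 3.22]{PS}.
\end{osse}

\subsection{Optimality}\label{ss:opt}
Let now $\Gamma=\mathbb S^2$. We set $\xi(x)=(-x_2,x_1,0)\in\KK$,
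$\hat\xi=\xi/\|\xi\|$, and $g=x_3\xi\in\KK^\perp$. Let $\mathcal V$ be the
complete metric space of continuous viscosities $\nu=\nu(x_3)\ge1$, with the
uniform distance. All forces in the next theorem have $f_K=0$, so they satisfy
\eqref{sign}.

\begin{teor}[Optimality of the dimension bounds]\label{thm:sharp}
There is $c>0$ such that the following hold.
\begin{enumerate}
\item Let $\nu\equiv1$. For all $G,L>0$ with $G+L$ large, there is a force
satisfying \eqref{lip} and \eqref{diss}, with $\theta=1$ and $\kappa=0$, for
which $\dim_H\At_0\ge c(G+L)$.
\item Let $\nu\equiv1$. There is a force satisfying \eqref{lip} and
\eqref{PSdiss} for which $\dim_H\At_r\ge c\,r^{2/3}$ for all large $r$. In
particular, $\dim_H\JJ=\infty$.
\item Let $f(u)=(u,\hat\xi)g$, which satisfies \eqref{lip} and \eqref{PSdiss}.
Let $\phi>0$ be any function with $\phi(r)=o(r)$ as $r\to\infty$. For all $\nu$
in a dense $G_\delta$ subset of $\mathcal V$,
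\[
\limsup_{r\to\infty}\ \frac{\dim_H\At_r}{\phi(r)}=\infty .
\]
\end{enumerate}
\end{teor}

By (2), Theorem \ref{thm:global} fails for $\kappa>0$. The next result shows
that $\JJ$ cannot take the place of $\MM$ in that theorem, under either sign
condition.

\begin{prop}[Two defects of $\JJ$]\label{prop:ex}
Let $\nu\equiv1$. There are Lipschitz forces, with $f_{NK}$ bounded, such that
\begin{enumerate}
\item \eqref{sign} holds and $\JJ$ is not closed;
\item $(f(u),u_K)\ge0$ for all $u$, and some trajectory stays at distance $1$
from $\JJ=\At_\infty$.
\end{enumerate}
\end{prop}

\begin{osse}[What remains open]
Optimality is proved on the sphere only. For $\kappa>0$ we do not know whether
the closure of $\JJ$ in Theorem \ref{thm:sigma} is always boundedly compact.
\end{osse}

\section{Well-posedness: Proof of Proposition \ref{prop:wp}}\label{sec:wp}

Existence follows from the usual Galerkin scheme \cite[Chapter III]{TemamNS}.
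It uses only the boundedness of $a$, \eqref{b}, \eqref{gard}, \eqref{lip}, and
Ladyzhenskaya's inequality. It bounds $u$ in the stated spaces, uniformly for
$\|u_0\|\le R$.

Let $u,v$ be solutions and $w=u-v$. By \eqref{b}, \eqref{gard}, and
\eqref{lip},
\begin{equation}\label{diff}
\frac12\ddt\|w\|^2+\|w\|_V^2\le\int_\Gamma\big(|\E(v)|+L+C_\Gamma\big)|w|^2 .
\end{equation}
Note that $v_K$ does not appear. Ladyzhenskaya's inequality and Gronwall's
lemma give, for $s\le t$,
\begin{equation}\label{stab}
\|w(t)\|^2+\int_s^t\|w\|_V^2\le
\|w(s)\|^2\exp\Big(C_\Gamma\int_s^t\big(1+L+\|\E(v)\|^2\big)\Big).
\end{equation}
This yields uniqueness and continuity.

Now take $w=u(\cdot+h)-u$. The bound on $\partial_tu$ gives
$\|w\|_{L^2(0,T;V')}\le Ch$. Using \eqref{stab} twice, we get
\[
t\|w(t)\|^2\le C\int_{t/2}^t\|w\|^2
\le C\|w\|_{L^2(t/2,t;V')}\|w\|_{L^2(t/2,t;V)}\le Ch\|w(t/2)\| .
\]
Hence $m=\sup_{t\le T}t\|w(t)\|$ satisfies $m^2\le Chm$. This is the first
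bound in \eqref{reg}, and it implies $\|\partial_tu(t)\|\le C/t$ for a.e.~$t$.
Thus $a(u,u)=(f(u)-\partial_tu,u)\le C/t$ for a.e.~$t$. The second bound
follows from \eqref{gard} and weak lower semicontinuity.\qed

\section{Upper bounds: Proofs of Sections \ref{ss:bdd} and
\ref{ss:unb}}\label{sec:upper}

We treat both theorems together. Either $r<\infty$ and \eqref{sign} holds, or
$r=\infty$ and $\kappa=0$, in which case $\kappa r$ means $0$. Let
$N=1+G+L+\kappa r$. Up to Section \ref{ss:M}, constants $C$ may depend on the
data and on $N$, but not on the trajectories considered.

\subsection{The absorbing set}
By \eqref{b}, $b(u,u,k)=0$ for $k\in\KK$. Hence
\begin{equation}\label{split}
\ddt u_K=P_\KK f(u),\qquad \frac12\ddt\|u_{NK}\|^2+a(u,u)=(f(u),u_{NK}).
\end{equation}
So $\BBB_r$ is positively invariant, and on it \eqref{diss} gives
\begin{equation}\label{energy}
\ddt\|u_{NK}\|^2+2\theta\|\E(u)\|^2\le2\theta(N^2-1).
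\end{equation}
Set $\gamma=\theta/C_P^2$ and $T=\max\{1,1/\gamma\}$. By \eqref{korn},
\begin{equation}\label{decay}
\|u_{NK}(t)\|^2\le e^{-2\gamma t}\|u_{0,NK}\|^2+(1-e^{-2\gamma t})C_P^2(N^2-1).
\end{equation}
The closed convex set
\[
\BB=\{u\in\BBB_r:\ \|u_{NK}\|\le C_PN\}
\]
is therefore positively invariant. A trajectory starting in $\BBB_r$ enters it
by the time $t_0=\gamma^{-1}\log(1+\|u_{0,NK}\|/C_P)$.

Let $u,v$ be trajectories in $\BB$ and $w=u-v$. By \eqref{energy} and
\eqref{stab}, there is $\Lambda=\Lambda(\Gamma,N,T)$ such that
\begin{equation}\label{unif}
\int_0^T\|\E(u)\|^2\le2TN^2,\qquad
\sup_{[0,T]}\|w\|^2+\int_0^T\|w\|_V^2\le\Lambda^2\|w(0)\|^2 .
\end{equation}
Since $L\le N$, the first equation in \eqref{split} gives
$\|\dot u_K\|\le N(\|u_K\|+C)$, and likewise for $w_K$. Thus, for all
$s,t\ge0$,
\begin{equation}\label{drift}
\|u_K(s)\|\le e^{N|t-s|}(\|u_K(t)\|+C),\qquad
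\|w_K(s)\|\le e^{N|t-s|}(\|w_K(t)\|+C).
\end{equation}

\subsection{Coverings}
We need the Lieb--Thirring inequality in the following form. The proof is
Rumin's argument \cite{Rumin}.

\begin{lemm}[Trace bound]\label{lem:LT}
For $0\le q\in L^2(\Gamma)$, define a nonnegative self-adjoint operator on $H$
by
\[
(\Theta_qw,w)=2\int_\Gamma\int_0^{q(x)}|\Pi_{2s}w(x)|^2\,ds\,dx .
\]
Then $\tr\Theta_q\le C_\Gamma\|q\|^2$, and
$\int_\Gamma q|w|^2\le\|w\|_V^2+(\Theta_qw,w)$ for all $w\in V$.
\end{lemm}

\begin{proof}
The boundedness of the form and the trace bound follow from \eqref{weyl}. Next,
integrate $|w|^2\le2|\Pi_{2s}w|^2+2|w-\Pi_{2s}w|^2$ over $0<s<q(x)$ and
$x\in\Gamma$, and use $2\int_0^\infty\|w-\Pi_{2s}w\|^2ds=\|w\|_V^2$.
\end{proof}

Put $\varrho=e^{-NT}$.

\begin{lemm}[Covering of small balls]\label{lem:step}
There are $\epsilon_0\in(0,1]$ and $d\le C_\Gamma N$ with the following
property. If $X$ is a ball of radius $\epsilon\le\epsilon_0$ centered in $\BB$,
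then $S(T)(\BB\cap X)$ is covered by at most $\varrho^{-d}$ balls of radius
$\varrho\epsilon$ centered in $\BB$.
\end{lemm}

\begin{proof}
Let $\bar u$ be the trajectory of the center of $X$. Set
$q=|\E(\bar u)|+L+C_\Gamma+3N$, with $C_\Gamma$ from \eqref{diff}. By Lemma
\ref{lem:LT} and \eqref{unif},
\[
\int_0^T\tr\Theta_q\le E:=C_\Gamma TN^2,
\]
and we may take $E\ge1$. Let $M=\lceil e^{4E}\rceil$.

Suppose that $M$ trajectories $u_i$ start in $\BB\cap X$ and have mutual
distances larger than $\varrho\epsilon$ at time $T$. Define
$x_i=\epsilon^{-1}e^{3Nt}(u_i-\bar u)$ and $x_{ij}=x_i-x_j$. Then
$\|x_i(0)\|\le1$, and $\|x_{ij}(T)\|>e^{2NT}>7$ for $i\ne j$. By \eqref{diff}
and Lemma \ref{lem:LT},
\[
\frac12\ddt\|x_{ij}\|^2\le(\Theta_qx_{ij},x_{ij})+\eta,\qquad
\eta=\sum_{k,l}\int_\Gamma|\E(u_l-\bar u)|\,|x_{kl}|^2 .
\]
Ladyzhenskaya's inequality and \eqref{unif} give
$\int_0^T\eta\le C_\Gamma M^2\Lambda^3e^{6NT}\epsilon$. This is smaller than
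$1$ if $\epsilon_0=\epsilon_0(\Gamma,N,T)$ is small, which contradicts Lemma
\ref{lem:count}.

Thus a maximal subset of $S(T)(\BB\cap X)$ with mutual distances larger than
$\varrho\epsilon$ has at most $e^{4E}$ points. We take these as centers, and
$d=4E/(NT)$.
\end{proof}

For $n\ge1$ and $k\in\KK$, set
\[
\BB_n=S(nT)\BB,\qquad\epsilon_n=\epsilon_0\varrho^{n-1},\qquad
Z_k=\{u\in H:\|u_K-k\|\le1\}.
\]

\begin{lemm}[Uniform covering]\label{lem:cover}
The set $\BB_n\cap Z_k$ is covered by at most $C\varrho^{-(d+3)n}$ balls of
radius $\epsilon_n$, with $C$ independent of $n$ and $k$.
\end{lemm}

\begin{proof}
We first show that $S(T)(\BB\cap Z_k)$ is covered by $C$ balls of radius
$\epsilon_0$ centered in $\BB$. We select a common time, as in
\cite[Theorem 3.2]{Kas}. Let $u_1,\dots,u_M$ start in $\BB\cap Z_k$ and have
mutual distances larger than $\epsilon_0$ at time $T$. By \eqref{unif}, their
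distances exceed $\epsilon_0/\Lambda$ on all of $[0,T]$, and
$\int_0^T\|u_i-u_1\|_V^2\le R^2$ with $R=\Lambda(2+2C_PN)$. Since $T\ge1$, at
some time one has $\sum_i\|u_i-u_1\|_V^2\le MR^2$. At that time, at least half
of the differences $u_i-u_1$ have $V$-norm at most $\sqrt2R$. As $V\subset H$
is compact, $M$ is bounded independently of $k$, and the claim follows.

Iterating Lemma \ref{lem:step}, we cover $S(nT)(\BB\cap Z_k)$ by
$C\varrho^{-dn}$ balls of radius $\epsilon_n$, for every $k$. By \eqref{drift},
the Killing components of the points $u_0\in\BB$ with $S(nT)u_0\in Z_k$ form a
set of diameter at most $C\varrho^{-n}$. Since $\dim\KK\le3$, these points lie
in at most $C\varrho^{-3n}$ sets $Z_{k'}$.
\end{proof}

\subsection{The invariant sets}
The set $\At_r$ is invariant by definition, and it lies in $\BB$ by
\eqref{decay}. Hence $\At_r\subset S(t)\BB$ for all $t\ge0$. We claim that
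\begin{equation}\label{limit}
\begin{gathered}
\text{if $v_n\in\BB$, $t_n\to\infty$, and $S(t_n)v_n$ is bounded,}\\
\text{then a subsequence of $S(t_n)v_n$ converges to a point of $\At_r$.}
\end{gathered}
\end{equation}
Indeed, for each integer $j\ge0$ the sequence $S(t_n-j-1)v_n$ is bounded by
\eqref{drift}, so $S(t_n-j)v_n$ is precompact by \eqref{reg}. A diagonal
argument gives limits $z_j\in\BB$ with $S(1)z_{j+1}=z_j$. They lie on a
complete trajectory in $\BB$, so $z_0\in\At_r$. It follows from \eqref{limit}
that $\At_r$ is closed and boundedly compact.

Let $r<\infty$. Then $\BB$ is bounded and absorbing, so \eqref{limit} shows
that $\At_r$ is the global attractor in $\BBB_r$, and that
$\At_r=\bigcap_n\overline{\BB_n}$. The sets $\overline{\BB_n}$ are nested,
compact, connected, and bounded in $V$, so $\At_r$ is connected and bounded in
$V$. A trajectory that is bounded in the past stays in some $\BBB_n$ and is
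bounded by \eqref{decay}. Hence $\JJ=\bigcup_n\At_n$. This set is invariant,
attracts bounded sets, and has empty interior because it lies in $V$. A closed
set that attracts bounded sets contains each bounded invariant set $\At_n$.
This proves Theorem \ref{thm:sigma}(1).

Let $r=\infty$. The inclusion $\JJ\subset\At_\infty$ follows from
\eqref{decay}, and the attraction property in Theorem \ref{thm:global}(3)
follows from \eqref{limit}. Since $\KK\subset\BB$, \eqref{drift} gives
\[
\|P_\KK S(s)k\|\ge e^{-Nn}\|k\|-C\qquad\forall k\in\KK,\ 0\le s\le n .
\]
Thus $P_\KK S(n):\KK\to\KK$ is properly homotopic to the identity. It has
degree one and is onto (compare \cite{BCGK,CG}). Given $k\in\KK$, choose
$k_n\in\KK$ with $P_\KK S(n)k_n=k$. Then \eqref{limit} gives
$k\in P_\KK\At_\infty$. Finally, under the assumption of (4), \eqref{split}
shows that every complete trajectory satisfies
$\|u_K(t)\|\le\max\{R_0,\|u_K(0)\|\}$ for $t\le0$. Hence $\At_\infty=\JJ$.

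\subsection{The exponential attractor}\label{ss:M}
We adapt the construction by successive nets of \cite{EMZ}. Let $\mathcal N_n$
be a maximal subset of $\BB_n$ with mutual distances larger than
$2\epsilon_n$. By maximality and Lemma \ref{lem:cover},
\begin{equation}\label{net}
\dist(\BB_n,\mathcal N_n)\le2\epsilon_n,\qquad
\#(\mathcal N_n\cap Z_k)\le C\varrho^{-(d+3)n}.
\end{equation}
Define
\[
\MM^\circ=\bigcup_{n\ge1}\bigcup_{t\ge0}S(t)\mathcal N_n,\qquad
\MM_r=\overline{\MM^\circ}\subset\BB,
\]
and write $\MM=\MM_\infty$. The set $\MM_r$ is closed and positively invariant.
It contains $\At_r$, because $\At_r\subset\BB_n$ for all $n$.

\emph{Attraction.} Let $u_0\in\BB$ and $t\in[nT,(n+1)T]$ with $n\ge1$. By
\eqref{unif} and \eqref{net},
\[
\dist(S(t)u_0,\MM_r)\le2\Lambda\epsilon_n\le Ce^{-Nt}.
\]
For $u_0\in\BBB_r$ and $t\ge t_0+T$ this gives the bound $Ce^{Nt_0}e^{-Nt}$.
For $t\le t_0+T$ the distance is at most $\|u_{0,NK}\|+C$ by \eqref{decay};
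when $r=\infty$ we use here that $P_\KK\MM=\KK$. Since $t_0$ is an increasing
function of $\|u_{0,NK}\|$ alone, the attraction estimates follow.

\emph{Dimension.} Fix $k\in\KK$ and $m\ge1$. We cover $\MM^\circ\cap Z_k$ by
balls of radius $\epsilon_m$. Constants $C_k$ may depend on $k$, but not on
$m$. Consider a point $S(t)w\in Z_k$ with $w\in\mathcal N_n$. If $nT+t\ge mT$,
it lies in $\BB_m\cap Z_k$, which Lemma \ref{lem:cover} covers.

Otherwise $n<m$ and $t<mT$, and \eqref{drift} gives
$\|w_K\|\le C_k\varrho^{-m}$. By \eqref{net}, there are at most
$C_km\varrho^{-(d+6)m}$ such points $w$. Since $w\in S(T)\BB$, we can write
$S(t)w=S(T)v$ with $v\in\BB$, and $\|v\|\le C_k$ by \eqref{drift}. Then
\eqref{reg} gives
\[
\|S(t+h)w-S(t)w\|\le C_kh\qquad\text{if $S(t)w\in Z_k$ and $0<h\le1$}.
\]
Divide $[0,mT]$ into intervals of length at most $\epsilon_m/C_k$. On each of
them, the part of the orbit of $w$ that lies in $Z_k$ has diameter at most
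$\epsilon_m$. So $C_km\varrho^{-m}$ balls suffice for each $w$.

In total we have used at most $C_km^2\varrho^{-(d+7)m}$ balls. Hence
$\dim_F(\MM^\circ\cap Z_k)\le d+7$. A bounded subset of $\MM_r$ lies in the
closure of finitely many sets $\MM^\circ\cap Z_k$. It is therefore totally
bounded, with fractal dimension at most $d+7\le C_\Gamma N$. This proves
Theorem \ref{thm:sigma}(2) and completes the proof of Theorem
\ref{thm:global}.\qed

\subsection{Lipschitz viscosity: Proof of Theorem \ref{thm:sigma}(3)}
Following \cite{CFT,Ilyin}, we work at the level of the enstrophy. In this
subsection $C$ is independent of $r$, and $\lambda=(1+r)^{2/3}$.

Trajectories in $\At_r\subset V$ are strong solutions: they belong to
$L^2_{\rm loc}(\R;D(A))\cap H^1_{\rm loc}(\R;H)$ by \cite[Theorem 3.1]{PS}. By
\eqref{ident}, $b(u,u,Au)=0$. So \eqref{gard2} gives
\[
\ddt\|u\|_V^2+\|Au\|^2\le C(1+\|u\|_V^2).
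\]
On $\At_r$ we have $\int_{-1}^1\|u\|_V^2\le C(1+r)^2$, by \eqref{gard} and
\eqref{unif}. Integrating from $s$ to $1$ and averaging over $s\in(-1,0)$, we
find
\begin{equation}\label{palin}
\int_0^1\|Au\|^2\le C\lambda^3 .
\end{equation}

For $v\in D(A)$, define $F_v:V\to H$ by
\[
(F_vx,y)=-b(w,v,z)-\int_\Gamma(w\cdot\nabla\curl v)\curl z,\qquad
w=A^{-1/2}x,\quad z=A^{-1/2}y .
\]
This is linear in $v$. With $q_v=|\nabla v|+|\nabla\curl v|$, we have
$\|q_v\|\le C\|Av\|$ and
\begin{equation}\label{Fv}
\|F_vx\|\le\|q_vA^{-1/2}x\|\le C\|Av\|\|x\|_V .
\end{equation}
Let $u,v$ be trajectories in $\At_r$ and $x=A^{1/2}(u-v)$. Test the equation
for $u-v$ with $A(u-v)$. By \eqref{ident} and \eqref{gard2},
\begin{equation}\label{diffV}
\frac12\ddt\|x\|^2+\frac12\|x\|_V^2\le C_0\|x\|^2+(F_vx,x),
\end{equation}
with $C_0$ independent of $r$. By \eqref{palin}, \eqref{Fv}, and Gronwall's
lemma, there is $C_r$ such that
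\begin{equation}\label{stabV}
\sup_{[0,1]}\|x\|^2+\int_0^1\|x\|_V^2\le C_r\|x(0)\|^2 .
\end{equation}
By \eqref{unif}, $\|x(s)\|\le\Lambda\|u(0)-v(0)\|$ for some $s\in[0,1]$.
Applying \eqref{stabV} from time $s$, we see that $S(1)$ is Lipschitz from
$(\At_r,\|\cdot\|)$ to $V$. Hence $\At_r$ is compact in $V$.

Fix a trajectory $\bar u$ in $\At_r$. Set
$a_j=\max\{\mu_j,\lambda^{3/2}\mu_j^{-1/2}\}$ and
\[
(\Theta x,x)=\sum_j\Big(C_0+3\lambda+\frac{a_j}4-\frac{\mu_j}2\Big)_+(x,e_j)^2
+\sum_j\frac{(F_{\bar u}e_j,x)^2}{a_j}.
\]
Young's inequality, applied to
$(F_{\bar u}x,x)=\sum_j(x,e_j)(F_{\bar u}e_j,x)$, gives
\begin{equation}\label{ThetaV}
(C_0+3\lambda)\|x\|^2+(F_{\bar u}x,x)-\tfrac12\|x\|_V^2\le(\Theta x,x)
\qquad\forall x\in V.
\end{equation}
Summing \eqref{weyl} over dyadic ranges, we have pointwise on $\Gamma$
\[
\sum_{\mu_j\le\lambda}\mu_j^{-1/2}|e_j|^2\le C\lambda^{1/2},\qquad
\sum_{\mu_j>\lambda}\mu_j^{-2}|e_j|^2\le C\lambda^{-1}.
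\]
Only modes with $\mu_j\le C\lambda$ contribute to the first sum in $\Theta$, so
its trace is at most $C\lambda^2$. By \eqref{Fv}, the trace of the second is at
most
\[
\int_\Gamma q_{\bar u}^2\sum_j\frac{|e_j|^2}{a_j\mu_j}
\le C\lambda^{-1}\|A\bar u\|^2 .
\]
Thus \eqref{palin} gives $\int_0^1\tr\Theta\le E:=C\lambda^2$, with $E\ge1$.

We now argue as in Lemma \ref{lem:step}. Suppose that $M=\lceil e^{4E}\rceil$
trajectories $u_i$ in $\At_r$ start within $V$-distance $\epsilon$ of
$\bar u(0)$ and have mutual $V$-distances larger than $e^{-\lambda}\epsilon$ at
time $1$. Set $x_i=\epsilon^{-1}e^{3\lambda t}A^{1/2}(u_i-\bar u)$. By
\eqref{diffV} and \eqref{ThetaV}, these curves satisfy \eqref{hyp} with
$\eta=\sum_{k,l}|(F_{u_l-\bar u}x_{kl},x_{kl})|$. By \eqref{Fv} and
\eqref{stabV}, $\int_0^1\eta\le C_r\epsilon$. For small $\epsilon$ this
contradicts Lemma \ref{lem:count}.

So $S(1)$ maps each small ball of $(\At_r,\|\cdot\|_V)$ into at most $e^{4E}$
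such balls, with radius reduced by the factor $e^{-\lambda}$. Since $\At_r$ is
invariant and compact in $V$, iteration gives
$\dim_F\At_r\le4E/\lambda\le C(1+r)^{2/3}$.\qed

\section{Optimality: Proofs of Section \ref{ss:opt}}\label{sec:lower}

On $\mathbb S^2$ let $s$ be the latitude and $\varphi$ the longitude, so that
$x_3=\sin s$ and $\xi=\partial_\varphi$. A \emph{zonal} field $\bar u=W(s)\xi$
is divergence free, and its Killing component is a multiple of $\xi$. Moreover,
\begin{equation}\label{zonal}
B(\bar u,\bar u)=0,\qquad
\E(\bar u)=\tfrac12(\nabla W\otimes\xi+\xi\otimes\nabla W).
\end{equation}
The first identity holds because
$(\bar u\cdot\nabla)\bar u=-\frac12W^2\nabla\cos^2s$ is a gradient. By
\eqref{ident}, the eigenvalues of $A_1$ are $n(n+1)-2$, $n\ge1$, with
multiplicity $2n+1$. In particular, $A_1g=4g$.

The linearized operator
\[
\LL w=-A_\nu w-B(\bar u,w)-B(w,\bar u)
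\]
has compact resolvent in the complexification of $H$. Let $\ind(\nu,\bar u)$ be
the number of its eigenvalues with positive real part, counted with
multiplicity.

We use the unstable manifold theorem \cite[Chapter 5]{BV} in the following
form. Suppose that a smooth map of a Hilbert space has a fixed point at which
its derivative is compact, with $n$ eigenvalues of modulus larger than $1$.
Then every neighborhood of the fixed point contains an $n$-dimensional
Lipschitz graph whose points have backward orbits that stay in the neighborhood
and converge to the fixed point.

For an affine force, this applies to $S(1)$. That map is smooth by the implicit
function theorem in $L^2(0,1;V)\cap H^1(0,1;V')$, and compact by \eqref{reg}.
Now suppose that $f_K=0$, that $f(u)$ depends only on $u_K$, and that $\bar u$
is zonal with $A_\nu\bar u=f(\bar u)$. Apply the theorem to the constant force
$f(\bar u)$. The trajectories so obtained have Killing component $\bar u_K$, so
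they also solve \eqref{NS}. Therefore
\begin{equation}\label{unst}
\dim_H\At_r\ge\ind(\nu,\bar u)\qquad\text{for }r\ge\|\bar u_K\| .
\end{equation}

\subsection{An unstable shear layer}
We start from a smooth version of Rayleigh's piecewise linear profiles
\cite{DR}.

\begin{lemm}[Inviscid instability]\label{lem:ray}
Let $0<\delta\le1$. There are $\beta\in C_c^\infty(-2,2)$ with
$0\le\beta\le\delta$, numbers $0<\alpha_1<\alpha_2$, and an open disc $\DD$
with $\overline\DD\subset\{\operatorname{Im}\zeta>0\}$, such that the following
holds for $U(y)=\int_0^y(1+\beta)$ and all $\alpha\in[\alpha_1,\alpha_2]$. The
equation
\begin{equation}\label{ray}
\mathcal R_\zeta\psi:=(U-\zeta)(\psi''-\alpha^2\psi)-U''\psi=0
\end{equation}
has a nonzero solution in $H^2(\R)$ for some $\zeta\in\DD$, and for no
$\zeta\in\partial\DD$.
\end{lemm}

\begin{proof}
Equation \eqref{ray} is equivalent to the system
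\[
(U-\zeta)\psi'=U'\psi+\chi,\qquad \chi'=\alpha^2(U-\zeta)\psi,
\]
which makes sense for real $\beta\in L^1(-2,2)$. Take the solution with
$\psi=e^{\alpha y}$ for $y\le-2$. Let $\mathcal D(\beta,\alpha,\zeta)$ be the
coefficient of $e^{\alpha y}$ in $\psi$ for $y\ge2$. For
$\operatorname{Im}\zeta>0$, this function is jointly continuous and holomorphic
in $\zeta$. It vanishes exactly when there is a nonzero decaying solution.

Let $\beta_0=\delta\mathbf 1_{(-1,1)}$, $\varsigma=1+\delta$, and
$\alpha_0=\delta/(2\varsigma)$. Then $\psi''=\alpha_0^2\psi$ away from
$y=\pm1$. At these points $\psi'$ jumps by $2\alpha_0p_\pm\psi(\pm1)$, where
$p_\pm=-\varsigma/(\varsigma\mp\zeta)$. Hence
\[
\mathcal D(\beta_0,\alpha_0,\zeta)=(1+p_-)(1+p_+)-p_-p_+e^{-4\alpha_0}
=\frac{\zeta^2+\varsigma^2e^{-4\alpha_0}}{\zeta^2-\varsigma^2}.
\]
Take a small disc $\DD$ about the zero $i\varsigma e^{-2\alpha_0}$. By
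Rouch\'e's theorem, the conclusion holds for a mollification $\beta$ of
$\beta_0$ and all $\alpha$ near $\alpha_0$.
\end{proof}

\subsection{Zonal flows with many unstable modes}
Fix $\delta$ and $\beta$ as above, and a smooth $\nu_0=\nu_0(x_3)\ge1$. For
$P\ge10$ and $0<\ell\le P^{-2}$, set
\[
\sigma=P\ell^{-2},\qquad \tau=\frac{\cos s}{\nu_0},\qquad
\beta_\ell(s)=\sum_j\beta\Big(\frac{s-s_j}\ell\Big),\qquad
\nu_\ell=\frac{(1+\delta)\nu_0}{1+\beta_\ell}.
\]
The sum runs over the points $s_j=jP\ell\in[-1,1]$, $j\in\mathbb Z$. There are
at least $1/(P\ell)$ of them, and the summands have disjoint supports. Given
$0\le r\le\ell^{-3}$, define the smooth zonal field $\bar u=W\xi$ by
\begin{equation}\label{ubar}
W'=\sigma\tau(1+\beta_\ell),\qquad \bar u_K=r\hat\xi .
\end{equation}
Let $\nu$ be either $\nu_0$ or $\nu_\ell$. With $C$ depending only on $\beta$
and $\nu_0$,
\begin{equation}\label{Wb}
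|W|\le\ell^{-3}+C\sigma,\qquad|\nabla W|+\ell|\nabla^2W|\le C\sigma,\qquad
|\nabla^k\nu|\le C\ell^{-k}\quad(k\le2).
\end{equation}

\begin{lemm}[Instability index]\label{lem:ind}
There are $P$ and $c>0$, depending only on $\delta$ and $\nu_0$, such that
$\ind(\nu,\bar u)\ge c\,\ell^{-2}$ for all small $\ell$, all
$0\le r\le\ell^{-3}$, and both choices of $\nu$.
\end{lemm}

\begin{proof}
For $m\ge1$, let $H_m$ be the space of fields $w=\nabla^\perp\Psi$ with $\Psi$
proportional to $e^{im\varphi}$. Here $\nabla^\perp\Psi=x\times\nabla\Psi$, so
that $\omega:=\curl w=\Delta\Psi$. The operator $\LL$ commutes with rotations
about the $x_3$-axis, so it preserves $H_m$. Put
\[
z(\zeta)=-im\big(W(s_j)+\sigma\ell\tau(s_j)\zeta\big).
\]
We claim that the following holds if $P$ is large: for all admissible
$\ell,r,\nu,j$ and all $m$ with $m\ell/\cos s_j\in[\alpha_1,\alpha_2]$, the
operator $\LL|_{H_m}$ has an eigenvalue in $z(\overline\DD)$.

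The claim implies the lemma. These eigenvalues have positive real part. For
fixed $m$ and large $P$, different $j$ give disjoint discs $z(\overline\DD)$,
because $W(s_{j+1})-W(s_j)\ge\sigma P\ell\min_{[-1,1]}\tau$. For each $j$ there
are at least $(\alpha_2-\alpha_1)/(2\ell)-1$ admissible values of $m$.

Suppose that the claim fails along a sequence with $P\to\infty$. We omit the
index of the sequence, and all limits below are taken along it. Passing to a
subsequence, we may assume that $s_j$ converges and that
$m\ell/\cos s_j\to\alpha\in[\alpha_1,\alpha_2]$.

\emph{Step 1: rescaling.} Set $y=(s-s_j)/\ell$, $\varkappa=m\ell\tau(s_j)$, and
\[
\widetilde U=\frac{W-W(s_j)}{\sigma\ell\tau(s_j)},\qquad
Y=\frac{\ell\,(W''-3W'\tan s-2W)}{\sigma\tau(s_j)} .
\]
Since $\curl\bar u=-(W\cos^2s)'/\cos s$, the second identity in \eqref{ident}
gives
\begin{equation}\label{vort}
\sigma^{-1}\curl(z(\zeta)-\LL)w
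=i\varkappa\big[(\widetilde U-\zeta)\omega-\ell^{-2}Y\Psi\big]
+\sigma^{-1}\curl A_\nu w .
\end{equation}
The number $\varkappa$ has a positive limit. By \eqref{Wb}, we have $|Y|\le C$
and $|\nabla^k\widetilde U|\le C\ell^{-k}$ for $k=1,2$. As functions of $y$,
$\widetilde U\to U$ and $Y\to U''$ locally uniformly. Indeed, the other layers
lie in $|y|\ge P-2$, and $\ell|W|/\sigma\le1/P+C\ell\to0$. Finally, if
\begin{equation}\label{scale}
\Psi=\ell^{3/2}\psi(y)e^{im\varphi},\quad\text{then}\quad
\omega=\ell^{-1/2}\Big(\psi''-\ell\psi'\tan s-\frac{m^2\ell^2}{\cos^2s}\psi\Big)
e^{im\varphi}.
\end{equation}

\emph{Step 2: a bound on $\partial\DD$.} We show that there is $C$ such that,
far enough along the sequence,
\begin{equation}\label{res}
\|\omega\|\le C\sigma^{-1}\|\curl(z(\zeta)-\LL)w\|
\end{equation}
for all smooth $w\in H_m$ and $\zeta\in\partial\DD$. If not, along a
subsequence there are $\zeta\to\zeta_\infty\in\partial\DD$ and $w$ with
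$\|\omega\|=1$ for which \eqref{vort} tends to $0$ in $L^2$.

We have $m\|\Psi\|\le\|\nabla\Psi\|$ and
$\|\nabla\Psi\|^2\le\|\Psi\|\|\omega\|$, and Bochner's formula gives
$\|\nabla^2\Psi\|\le\|\omega\|$. Thus $\|\nabla^k\Psi\|\le C\ell^{2-k}$ for
$k\le2$. After extraction, the functions $\psi$ in \eqref{scale} converge,
weakly in $H^2_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to some
$\psi_\infty\in H^2(\R)$.

Let $\Phi$ be test functions with $\|\nabla^k\Phi\|\le C\ell^{-k}$ for $k\le2$.
Then
\[
\sigma^{-1}\Big|\int\Phi\curl A_\nu w\Big|
\le C\sigma^{-1}\|\nabla^2\Psi\|\|\nabla^2\Phi\|\le C/P .
\]
Therefore
\begin{equation}\label{test}
\int\big[(\widetilde U-\zeta)\omega-\ell^{-2}Y\Psi\big]\Phi\to0 .
\end{equation}

First take $\Phi=\ell^{-1/2}\chi(y)e^{-im\varphi}$ with
$\chi\in C_c^\infty(\R)$. This gives $\mathcal R_{\zeta_\infty}\psi_\infty=0$,
so $\psi_\infty=0$ by Lemma \ref{lem:ray}.

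Next take $\Phi=\ell^{-2}\overline\Psi/(\widetilde U-\zeta)$, which is
admissible because $\operatorname{Im}\zeta$ is bounded away from $0$. We get
\[
\ell^{-2}\|\nabla\Psi\|^2\le
C\ell^{-4}\int\frac{|\Psi|^2}{|\widetilde U-\zeta|}+o(1).
\]
Fix a large $R$. The region $|y|\le R$ contributes $o(1)$ to the right-hand
side, since $\psi_\infty=0$. Outside it we eventually have
$|\widetilde U-\zeta|\ge R/2$, because $\widetilde U$ is increasing and
$|U(\pm R)|\ge R$. That region contributes at most $C/R$. As $R$ is arbitrary,
$\|\nabla\Psi\|=o(\ell)$, and so $\|\Psi\|=o(\ell^2)$.

Finally, multiply \eqref{vort} by $\overline\omega$, integrate, and take the
real part. By \eqref{gard2} and \eqref{Wb},
\[
\operatorname{Re}(\curl A_\nu w,\omega)=\operatorname{Re}(A_\nu w,Aw-w)
\ge-C\ell^{-2}.
\]
Hence $\varkappa\operatorname{Im}\zeta\le C\ell^{-2}\|\Psi\|+C/P+o(1)\to0$.
This contradiction proves \eqref{res}.

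\emph{Step 3: conclusion.} By assumption, $(z(\zeta)-\LL)^{-1}$ is holomorphic
near $\overline\DD$ as a map from $H_m$ to $V$. It preserves smoothness, by
elliptic regularity. The maximum principle then extends \eqref{res} to all
$\zeta\in\DD$. Insert \eqref{scale} with a fixed $\psi\in C_c^\infty(\R)$. By
\eqref{Wb}, $\sigma^{-1}\|\curl A_\nu w\|\le C_\psi/P\to0$. In the limit we
obtain
\[
\|\psi''-\alpha^2\psi\|_{L^2(\R)}\le C\|\mathcal R_\zeta\psi\|_{L^2(\R)}
\qquad\forall\psi\in C_c^\infty(\R),\ \zeta\in\DD .
\]
By a cutoff, this also holds for the nonzero solution of \eqref{ray} given by
Lemma \ref{lem:ray}, which decays exponentially. That solution then satisfies
$\psi''=\alpha^2\psi$ on $\R$, so it vanishes. This contradiction proves the
claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
In parts (1) and (2) we use Lemma \ref{lem:ind} with $\nu=\nu_0\equiv1$ and
$\delta=1$. We denote by $\pi_\epsilon$ the nearest-point projection of $H$ on
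the ball of radius $\epsilon$ about $0$.

(1) Suppose first that $G\ge L$. Take $r=0$ in \eqref{ubar} and the constant
force $f=A_1\bar u\in\KK^\perp$. By \eqref{zonal} and \eqref{Wb},
\[
(f,u_{NK})=2(\E(\bar u),\E(u))\le\|\E(u)\|^2+(C\sigma)^2 .
\]
Choose $\ell$ so that $C\sigma=G$. Then \eqref{diss} holds, and \eqref{unst}
gives $\dim_H\At_0\ge cG$.

If $L>G$, take $f(u)=L\pi_\epsilon(u_{NK})$ with $\epsilon=2G/(C_PL)$. It
satisfies \eqref{lip} and \eqref{diss}. Near the equilibrium $0$ it agrees with
the linear force $Lu_{NK}$, which conserves $u_K$. The linearization $L-A_1$
has at least $cL$ positive eigenvalues on $\KK^\perp$. The unstable manifold
theorem gives $\dim_H\At_0\ge cL$.

(2) For $n\ge n_0$, with $n_0$ large, let $\bar u_n$ be given by \eqref{ubar}
with $r=\ell^{-3}=2^n$. By \eqref{zonal} and \eqref{Wb}, the field
$g_n=A_1\bar u_n\in\KK^\perp$ satisfies $\|g_n\|\le C\sigma/\ell=CP2^n$. Let
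$F:\R\to\KK^\perp$ vanish on $(-\infty,0]$, satisfy $F(2^n)=g_n$ for
$n\ge n_0$, and be affine between these nodes. Then $F$ is Lipschitz.

The force $f(u)=F((u,\hat\xi))$ satisfies \eqref{lip} and
$\|f(u)\|\le C\|u_K\|$, hence also \eqref{PSdiss}. Since
$f(\bar u_n)=A_1\bar u_n$, \eqref{unst} and Lemma \ref{lem:ind} give
$\dim_H\At_r\ge c\,2^{2n/3}$ for $r\ge2^n$. This proves (2).

(3) For $\nu\in\mathcal V$ and $r>0$, define $u^{\nu,r}=W\xi$ by
\[
\nu W'=\frac r4\cos s,\qquad u^{\nu,r}_K=r\hat\xi .
\]
By \eqref{zonal}, $\nu\E(u^{\nu,r})=\frac r4\E(g)$. So
$A_\nu u^{\nu,r}=rg=f(u^{\nu,r})$. By \eqref{unst} and Baire's theorem, it is
enough to show that each set
\[
\mathcal O_n=\{\nu\in\mathcal V:\ \ind(\nu,u^{\nu,r})>n\phi(r)
\text{ for some }r\ge n\}
\]
is open and dense.

For fixed $r$, the operator $\LL:V\to V'$ depends continuously on
$\nu\in\mathcal V$ in norm, and so does its resolvent in $H$. Isolated
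eigenvalues persist with their total multiplicity. Hence the index is lower
semicontinuous and $\mathcal O_n$ is open.

For density, fix a smooth $\nu_0\in\mathcal V$ and $\delta\in(0,1]$. Then
$\nu_0\le\nu_\ell\le(1+\delta)\nu_0$. Take $r=4(1+\delta)\sigma$, which is at
most $\ell^{-3}$ for small $\ell$. The field $u^{\nu_\ell,r}$ is then exactly
the one in \eqref{ubar}. By Lemma \ref{lem:ind}, its index is at least $c'r$,
with $c'>0$ independent of $\ell$. As $\ell\to0$ we have $r\to\infty$ and
$\phi(r)=o(r)$. So $\nu_\ell\in\mathcal O_n$ for small $\ell$.\qed

\begin{osse}[Two-jet forcing]
Consider the constant force $Gg$. If $\nu\equiv1$, every solution converges to
an equilibrium, whatever the value of $G$ \cite{Miura}. Now take $\nu_0\equiv1$,
$r=0$, and $4(1+\delta)\sigma=G$ in \eqref{ubar}. Then
$A_{\nu_\ell}\bar u=Gg$. Thus, for each large $G$, there is a smooth viscosity
with values in $[1,1+\delta]$ for which $\dim_H\At_0\ge c_\delta G$. So the
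order $G$ in \eqref{intro} is attained even by multiples of one smooth force.
\end{osse}

\subsection{Proof of Proposition \ref{prop:ex}}
(1) Let $(k_n)$ be a dense sequence in the unit sphere of $\KK\simeq\R^3$. The
set $\Sigma=\{nk_n:n\ge1\}$ is closed. Define the Lipschitz force
\[
f(u)=-\min\{1,\dist(u_K,\Sigma)\}\,\frac{u_K}{1+\|u_K\|}.
\]
Since $f_{NK}=0$, \eqref{split} gives $\JJ\subset\KK$. On $\KK$ the motion is
radial and inward, and the equilibria are $0$ and the points of $\Sigma$. A
trajectory that is bounded in the past converges backward to an equilibrium on
its ray. So $\JJ$ is the union of the segments $[0,nk_n]$. This is a dense
subset of $\KK$ of measure zero, and it is not closed.

(2) Let $\chi:\R\to[0,1]$ be Lipschitz, with $\chi=0$ on $[0,1]$ and $\chi=1$
on $[2,\infty)$. Define
\[
f(u)=u_K+4\chi(\|u_K\|)\,\pi_1(u_{NK}).
\]
Every complete trajectory has $u_K(t)=e^tu_K(0)$, so $f_{NK}(u(t))=0$ for
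sufficiently negative $t$. If $u_{NK}$ is bounded, it vanishes for those times
by \eqref{split} and \eqref{korn}, and then for all times by uniqueness. Hence
$\JJ=\At_\infty=\KK$. By \eqref{zonal} and $A_1g=4g$, the field
$u(t)=2e^t\hat\xi+g/\|g\|$ is a solution. Its distance from $\KK$ equals
$1$.\qed

\appendix

\section{A lemma on the number of separating curves}\label{sec:app}

The lemma below replaces the trace formula for volumes. The functional in its
proof is, up to a constant, the entropy whose monotonicity under contractions
is proved in \cite{AL}. We write $x_{ij}=x_i-x_j$.

\begin{lemm}[Counting lemma]\label{lem:count}
Let $E\ge1$ and $x_1,\dots,x_M\in L^2(0,T;V)\cap H^1(0,T;V')$. Assume that
$\|x_i(0)\|\le1$, and that $\|x_{ij}(T)\|>7$ for $i\ne j$. Let $\Theta(t)$ be a
weakly measurable family of nonnegative self-adjoint operators on $H$ with
$\int_0^T\tr\Theta\le E$. Let $\eta\ge0$ satisfy $\int_0^T\eta<1$. If
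\begin{equation}\label{hyp}
\frac12\ddt\|x_{ij}\|^2\le(\Theta x_{ij},x_{ij})+\eta
\qquad\text{a.e. in $(0,T)$, for all }i,j,
\end{equation}
then $M<e^{4E}$.
\end{lemm}

\begin{proof}
Suppose not. Discarding curves, we may assume that
$M=\lceil e^{4E}\rceil\le e^{5E}$.

Replacing $x_i$ by $\Pi_\mu x_i$ and $\Theta$ by $\Pi_\mu\Theta\Pi_\mu$ changes
both sides of \eqref{hyp} by functions that tend to $0$ in $L^1(0,T)$ as
$\mu\to\infty$. The bounds on $\eta$ and on the final distances are strict, so
for large $\mu$ these errors can be added to $\eta$. We may therefore assume
that the $x_i$ are absolutely continuous curves in some $\R^n$.

Let $y_i=\sqrt E\,x_i$, and let $\phi$ be the standard Gaussian density on
$\R^n$. Define the following functions of $y\in\R^n$:
\[
\phi_i=\phi(y-y_i),\qquad\rho=\frac1M\sum_i\phi_i,\qquad
p_i=\frac{\phi_i}{M\rho},\qquad\bar y=\sum_ip_iy_i .
\]
Then $\sum_ip_i=1$ and $\nabla\log\rho=\bar y-y$. Consider
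\[
I(t)=\frac1M\sum_i\int\phi_i\log\frac{\phi_i}\rho
=\int\phi\log\phi-\int\rho\log\rho .
\]
This is a $C^1$ function of $(y_1,\dots,y_M)$. Integrating by parts and using
$\int\phi_i\,(y-y_i)=0$, we find
\[
\dot I=-\frac1M\sum_i\int\phi_i\,\dot y_i\cdot\nabla\log\rho
=\int\rho\sum_ip_i\,\dot y_i\cdot(y_i-\bar y)
=\frac12\int\rho\sum_{i,j}p_ip_j\,\dot y_{ij}\cdot y_{ij}.
\]
Since $\Theta\ge0$ and $\bar y$ is the weighted mean of the $y_i$,
\[
\frac12\sum_{i,j}p_ip_j|\Theta^{1/2}y_{ij}|^2
=\sum_ip_i|\Theta^{1/2}(y_i-\bar y)|^2\le\sum_ip_i|\Theta^{1/2}(y_i-y)|^2 .
\]
The integral of the last expression against $\rho$ equals $\tr\Theta$. So
\eqref{hyp} gives $\dot I\le\tr\Theta+E\eta/2$. Moreover,
$\int\rho\log(\rho/\phi)\ge0$ implies, at time $0$,
\[
I(0)\le\frac1M\sum_i\int\phi_i\log\frac{\phi_i}\phi
=\frac1{2M}\sum_i|y_i(0)|^2\le\frac E2 .
\]
Therefore $I(T)\le2E$.

On the other hand, at time $T$ we have
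\[
\int\sqrt{\phi_i\rho}\le M^{-1/2}\sum_j\int\sqrt{\phi_i\phi_j}
=M^{-1/2}\sum_je^{-|y_{ij}|^2/8}\le M^{-1/2}\big(1+Me^{-6E}\big)\le2M^{-1/2}.
\]
By Jensen's inequality,
$\int\phi_i\log(\phi_i/\rho)\ge-2\log\int\sqrt{\phi_i\rho}$. Hence
\[
I(T)\ge\log M-\log4\ge4E-\log4>2E,
\]
a contradiction.
\end{proof}

\end{document}
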